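# Eccentric inspiral phasing at 3.5PN and 4.5PN order for arbitrary mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational-wave phase of a nonspinning eccentric binary is known for arbitrary mass ratio through third post-Newtonian (3PN) order. Beyond that order, hybrid models take the eccentric terms from black hole perturbation theory and so omit their mass-ratio dependence. We compute this dependence in full at 3.5PN and 4.5PN order, at leading order in the eccentricity. Both orders are fixed by wave tails acting on the harmonics of the 3PN multipole moments. We obtain the fluxes, the evolution of frequency and eccentricity, and the TaylorT2 and TaylorF2 phases in closed form. The $\mathcal O(e_0^2)$ phase is thereby complete through 3.5PN order, and only the 4PN term is missing through 4.5PN. The test-mass limit agrees with perturbation theory. For equal masses, the new terms halve the 3.5PN eccentric flux coefficient and reverse the sign of the 3.5PN term in $de/dt$.

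## I. Introduction

Binaries with intermediate mass ratios lie between the natural domains of post-Newtonian (PN) theory and black hole perturbation (BHP) theory, and they may reach a detector with residual eccentricity. Laxman, Fujita and Mishra [1] (hereafter LFM) combined the two approaches into an analytical model that extends to 5PN order and to $\mathcal O(e^{10})$. Its eccentric terms depend on the symmetric mass ratio $\eta=m_1m_2/(m_1+m_2)^2$ only through 3PN order. All higher ones are evaluated at $\eta=0$.

This reflects the available inputs. The circular phase is known for any $\eta$ through 4.5PN order [2]. The eccentric fluxes [3,4], phase [5] and mode amplitudes [6–8] stop at 3PN, and recent inspiral models add only circular terms beyond it [9]. The radiation-reaction force has been applied to eccentric orbits at 4.5PN order in the equations of motion [10], but this is relative 2PN order in the phase. BHP fluxes reach much higher orders [11], though only as $\eta\to0$. To our knowledge, the $\eta$ dependence of the eccentric fluxes at 3.5PN and 4.5PN order has not been computed.

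The half-integer orders can be reached without the 4PN quadrupole moment. Marchand, Blanchet and Faye [12] used the fact that they come entirely from tails to obtain the circular 4.5PN flux, and Messina and Nagar [13] recovered it from factorized modes. We carry this idea over to eccentric orbits. We evaluate the tails as sums over orbital harmonics, following Refs. [14,15]. Munna and Evans [16] used such sums to obtain the leading logarithms, including the $\eta$-independent $\ln v$ term at 4.5PN order.

Our strategy has three steps. We expand the 3PN orbit and moments about a circular orbit. We then multiply the power in each harmonic by its tail factor. Finally, we integrate the balance equations for the energy and the radial action. The principal results are Eqs. (16)–(17), (21)–(22) and (26)–(27).

Section II describes the orbit, and Sec. III obtains the harmonics and fluxes. Section IV gives the waveform model, Sec. V estimates the size of the new terms, and Sec. VI summarizes. The appendices contain the amplitudes, the intermediate series and the checks.

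We set $G=c=m_1+m_2=1$. With $\Omega$ the orbit-averaged azimuthal frequency, $v=\Omega^{1/3}$ and $x=v^2$. The eccentricity $e$ is the time eccentricity $e_t$ in modified harmonic coordinates. For any series, $X_k$ is the coefficient of $v^k$ and may contain $\ln v$. We abbreviate

$$[c_0,c_1,c_2,c_3]\equiv c_0+c_1\eta+c_2\eta^2+c_3\eta^3,\qquad \hat\gamma\equiv\gamma_E+\ln v .$$

## II. GW phase: inputs

We work in the multipolar PN formalism and in the adiabatic approximation. We assume that the averaged losses of energy and angular momentum equal the averaged fluxes. The same assumption underlies the circular 4.5PN phase and LFM; it has been derived from the equations of motion through relative 2PN order [17].

### A. Slightly eccentric orbits

The conservative 3PN acceleration is $-r^{-2}[(1+\mathcal A)\mathbf n+\mathcal B\mathbf v]$. It is given by Eqs. (4.1), (4.2) and (4.10) of Ref. [3], without the 2.5PN terms. Put $s=r\dot\phi$ and $U=s^2$, and expand

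$$1+\mathcal A=\mathcal A_0(r,U)+\dot r^2\mathcal A_1+\dots,\qquad \mathcal B=\dot r\,\mathcal B_1+\dots .$$

To second order in $\dot r$,

$$\ddot r=\Phi+\Gamma\dot r^2,\qquad \frac{d}{dt}\ln(r^2\dot\phi)=-\frac{\dot r\,\mathcal B_1}{r^2},\tag{1}$$

where $\Phi=U/r-\mathcal A_0/r^2$ and $\Gamma=-(\mathcal A_1+\mathcal B_1)/r^2$.

Let $R$ be the radius of the circular orbit of frequency $\Omega$, fixed by $\Phi=0$. A nearby orbit with the same $\Omega$ has

$$r=R\,(1-a\cos l+\dots),\qquad \phi=\lambda+\beta a\sin l+\dots,\qquad \langle\ln (r/R)\rangle=\tau a^2 .\tag{2}$$

Here $\dot\lambda=\Omega$ and $\dot l=\Omega_r\equiv\kappa\Omega$. Writing $\sigma=\kappa\beta$, we have $\langle\ln(\dot\phi/\Omega)\rangle=-\sigma^2a^2/4$, because $\langle\dot\phi\rangle=\Omega$.

A monomial $X=r^{-i}U^j$ with circular value $\bar X$ therefore equals $\bar X+2\delta_1[X]\,a\cos l$ at first order. Its mean at second order is $\bar X+\delta_2[X]\,a^2$, where

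$$\delta_1[X]=d\,\bar X,\qquad \delta_2[X]=\Big\{(2j-i)\tau-\tfrac12 j\sigma^2+d^2\Big\}\bar X,\qquad d=\tfrac i2+j(\sigma-1).\tag{3}$$

Both operators extend linearly to sums of monomials. The first-order part of Eq. (1) and the mean of its second-order part give

$$\sigma=2+\frac{\mathcal B_1}{R},\qquad \kappa^2=\frac{2\delta_1[\Phi]}{R\Omega^2},\qquad \delta_2[\Phi]+\tfrac12\Gamma R^2\Omega^2\kappa^2=0 .$$

Solving order by order,

$$\begin{aligned}
xR&=1+[-1,\tfrac13]x+[0,\tfrac{19}4,\tfrac19]x^2+[0,-\tfrac{24257}{2520}+\tfrac{41\pi^2}{192},-\tfrac{37}{12},\tfrac2{81}]x^3,\\
\sigma&=2+[-4,2]x+[-2,\tfrac{49}3,\tfrac43]x^2+[-4,\tfrac{17113}{420}-\tfrac{123\pi^2}{32},0,\tfrac23]x^3,\\
\kappa^2&=1-6x+14\eta x^2+[0,\tfrac{397}2-\tfrac{123\pi^2}{16},-14]x^3,\\
\tau&=\tfrac14+\tfrac34\eta x+[\tfrac12,\tfrac{59}{24},\tfrac34]x^2+[1,-\tfrac{4101}{70}+\tfrac{123\pi^2}{64},-\tfrac{49}{48},\tfrac7{12}]x^3 .
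\end{aligned}\tag{4}$$

Equation (25b) of Ref. [7] relates $a$ to $e$:

$$\frac{\beta a}{e}=2+[10,-1]x+[52,-\tfrac{235}{12},\tfrac1{12}]x^2+[292,-\tfrac{420131}{840}+\tfrac{287\pi^2}{32},\tfrac{521}{24},\tfrac1{24}]x^3 .$$

Hence

$$\alpha\equiv\frac{a^2}{e^2}=1+[8,-3]x+[47,-\tfrac{539}{12},4]x^2+[262,-\tfrac{428807}{840}+\tfrac{41\pi^2}8,\tfrac{1349}{12},-3]x^3 .\tag{5}$$

### B. Conserved energy and radial action

Let $E$, $L$ and $J$ be the energy, angular momentum and radial action per unit reduced mass. They obey $dE=\Omega\,dL+\Omega_r\,dJ$, so near a circular orbit $e^2=-\kappa J\,(\partial e^2/\partial L)_E$. The 3PN function $e_t^2(E,L)$ of Ref. [18] then gives $e^2=2vKJ$, with

$$K=1+[-\tfrac{13}2,\tfrac{11}6]x+[\tfrac{95}8,-\tfrac{101}8,\tfrac{143}{72}]x^2+[-\tfrac{205}{16},\tfrac{477731}{5040}+\tfrac{41\pi^2}{48},-\tfrac{301}{24},\tfrac{2057}{1296}]x^3 .\tag{6}$$

To first order in $J$, the Hamiltonian is $E_0(L)+\Omega_r(L)J$. Holding $\Omega$ fixed requires $\delta L=-J\,d\Omega_r/d\Omega$, and so $\delta E=J(\Omega_r-\Omega\,d\Omega_r/d\Omega)$. With a prime denoting $d/dx$,

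$$E=E_c+\tfrac12xD\,e^2,\qquad D=-\frac{2x\kappa'}{3K}=2x+[19,-13]x^2+[\tfrac{507}4,-\tfrac{4015}{12}+\tfrac{123\pi^2}{16},\tfrac{1219}{36}]x^3 .\tag{7}$$

The circular energy is

$$E_c=-\frac x2\Big\{1-[\tfrac34,\tfrac1{12}]x+[-\tfrac{27}8,\tfrac{19}8,-\tfrac1{24}]x^2+[-\tfrac{675}{64},\tfrac{34445}{576}-\tfrac{205\pi^2}{96},-\tfrac{155}{96},-\tfrac{35}{5184}]x^3\Big\}.$$

As usual, the mass in the tail integrals is $M=1+\eta E$. We write it as $M_c+M_ee^2$, with $M_c=1+\eta E_c$ and $M_e=\eta xD/2$.

## III. Spherical harmonic modes and fluxes

### A. Harmonics of the source moments

We use the conservative parts of the moments in Eqs. (3.1)–(3.5) of Ref. [3]. Passing to modified harmonic coordinates removes their $\ln(r/r_0')$ term.

A mass moment contains $p=\ell$ vectors lying in the orbital plane. A current moment contains $p=\ell-1$ such vectors and one factor of $\mathbf x\times\mathbf v$. To project on the azimuthal number $m$, replace $(p+m)/2$ of the planar vectors according to

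$$\mathbf x\to re^{-i\phi},\qquad \mathbf v\to(\dot r-is)e^{-i\phi}.$$

Replace the rest by the complex conjugates, and average over the possible assignments. The result has the form

$$Q_{\ell m}=e^{-im\phi}\Big\{S(r,U)+\dot r^2\,Y(r,U)-i\,\frac{\dot r}{s}\,T(r,U)+\mathcal O(\dot r^3)\Big\}.\tag{8}$$

For example, let $I_{ij}/\eta=A_1x^{\langle i}x^{j\rangle}+A_2r^2v^{\langle i}v^{j\rangle}+2A_3r\dot r\,x^{\langle i}v^{j\rangle}$. Its $m=2$ component has

$$S=r^2(A_1-UA_2),\qquad T=2r^2U(A_2+A_3),\qquad Y=r^2\{\partial_{\dot r^2}(A_1-UA_2)+A_2+2A_3\},$$

all evaluated at $\dot r=0$. Its $m=0$ component has $S=r^2(A_1+UA_2)$.

Now insert Eqs. (2)–(3) and $\dot r=R\Omega\kappa a\sin l$. This gives

$$Q_{\ell m}=e^{-im\lambda}\big\{S+Ca^2+aQ^+e^{-il}+aQ^-e^{il}+\dots\big\},$$

$$Q^\pm=\delta_1[S]\pm\tfrac12(m\beta S+\kappa T),\qquad C=\delta_2[S]-\tfrac14m^2\beta^2S-\tfrac12m\sigma T+\tfrac12\kappa^2UY,\tag{9}$$

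where $S$, $T$, $Y$ and $U$ now take their circular values. The omitted harmonics have amplitude $\mathcal O(a^2)$ and power $\mathcal O(a^4)$.

The 3PN quadrupole also contains the term $\frac{214}{105}\eta\ln(r/r_0)\,\frac{d^2}{dt^2}x^{\langle i}x^{j\rangle}$. The scale $r_0$ cancels against the tails, so we may choose $r_0=R$. This term then adds $\frac{428}{105}x^3$ to $Q^\pm$ and $C$ of the $(2,2)$ mode, and nothing else.

The harmonic $(\ell,m,n)$ has frequency $\omega=w\Omega$, with $w=m+n\kappa$. For $w>0$, its power together with that of its complex conjugate is $\frac{32}5\eta^2v^{10}p_{\ell mn}$ before tails are included, where

$$p_{\ell m0}=N_{\ell m}\,m^{2\ell+2}(S^2+2SCa^2),\qquad p_{\ell m,\pm1}=N_{\ell m}\,w^{2\ell+2}(Q^\pm)^2a^2 .\tag{10}$$

Appendix A lists the weights $N_{\ell m}$ and all the amplitudes. These amplitudes are the small-eccentricity form of known instantaneous modes [6].

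### B. The half-integer orders

We now show that, through $v^9$, the odd powers of $v$ in the averaged fluxes come only from tails acting linearly on these harmonics. This extends the circular-orbit argument of Ref. [12]. Orders are counted relative to the Newtonian flux.

*Terms without logarithmic kernels.* The conservative orbit is invariant under $(t,\phi)\to(-t,-\phi)$, so the coefficients in Eq. (9) are real. In a term that is local in time, or is an antiderivative of a local term, time enters only through $ct$. Such a term with an odd power of $1/c$ therefore changes sign under the reflection, and its Fourier coefficients are imaginary. This class contains:

- the radiation-reaction terms in the source moments;
- the quadratic couplings between moments, including memory;
- the recoil;
- the zero-average orbital oscillations driven by radiation reaction;
- the corrections due to the slow drift of the amplitudes.

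Each of these enters the flux at order $v^5$ or higher. An imaginary correction does not change the modulus of a real amplitude at first order. To contribute at an odd order, it must be multiplied by a second imaginary odd factor and by a real odd factor. Each costs at least $v^3$, so the contribution begins at $v^{11}$.

*Terms with logarithmic kernels.* Real odd terms can arise only from $\ln(-i\omega)=\ln|\omega|-\frac{i\pi}2\operatorname{sgn}\omega$. Through $v^9$, such kernels occur in two groups [2,12].

The first consists of the linear tails $M\times M_L$, $M\times S_L$, $M^2\times M_{ij}$ and $M^3\times M_{ij}$. The second appears at order $v^8$. It comprises the tails of memory, the spin-quadrupole tails, the tails in the equations of motion and in the source quadrupole, and the post-adiabatic corrections to the tails. No series here has a term linear in $v$, so the second group cannot reach order $v^9$. For the same reason, neither horizon absorption nor the 4PN difference between the orbital and wave frequencies affects that order.

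*Slow harmonics.* Antiderivatives divide by $\omega$, which is small for $(m,n)=(1,-1)$, where $w\simeq3x$. This is the only slow harmonic at first order in $e$. The division lowers orders by even powers of $v$ and leaves the reality properties unchanged.

The source-moment part of this harmonic is suppressed by at least $w^{5}$ in both fluxes. Its memory part first contributes through its square, at $v^{12}$ in the energy flux and at $v^{10}$ in the angular momentum flux. The slow part of the recoil displaces the binary by a relative amount of order $ev^3$. This displacement enters the radiating moments only with a further factor $v^2$, so the counting above still applies to it.

Only the linear tails remain. They are invariant under time translation, and so they multiply each harmonic by a function $\mathcal T(\omega)$. For the mass quadrupole this function can be read from the circular-orbit results of Refs. [19,12] at $\omega=2\Omega$. With $r_0=R$ and $\omega>0$,

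$$|\mathcal T|^2=1+2\pi M\omega+(M\omega)^2\Big(\frac{4\pi^2}3+\mathcal L\Big)+2\pi(M\omega)^3\mathcal L+\dots,\tag{11}$$

$$\mathcal L=-\frac{116761}{14700}-\frac{428}{105}\big(\hat\gamma+\ln2w\big).$$

For every other moment, $|\mathcal T|^2=1+2\pi M\omega$ is sufficient.

### C. Energy flux and loss of radial action

A harmonic of power $\mathcal F_{\ell mn}$ carries angular momentum at the rate $m\mathcal F_{\ell mn}/\omega$. Combining this with $dE=\Omega\,dL+\Omega_r\,dJ$ gives

$$\eta\dot E=-\sum\mathcal F_{\ell mn},\qquad \eta\dot J=-\sum \frac{n\,\mathcal F_{\ell mn}}{\omega}.$$

Define $f$ and $\mathcal R$ by

$$\mathcal F=\tfrac{32}5\eta^2v^{10}\,(F_c+fe^2),\qquad \frac{d\ln J}{dt}=-\tfrac{64}5\eta v^8\,\mathcal R,\tag{12}$$

where $F_c$ is the normalized circular flux. The angular momentum flux is then $\frac{32}5\eta^2v^7\{F_c+(f-\kappa\mathcal R/K)e^2\}$.

Let $\Sigma[h]$ denote the coefficient of $a^2$ in $\sum h\,p_{\ell mn}$. Keeping the odd terms of Eq. (11), we find

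$$\begin{aligned}
f_{\rm odd}&=2\pi v^3\big\{M_c\,\alpha\,\Sigma[w]+M_eW_c+x^3\Sigma[w^3\mathcal L]\big\},\\
\mathcal R_{\rm odd}&=2\pi v^3\big\{\alpha KM_c\,\Sigma[n]+x^3\Sigma[nw^2\mathcal L]\big\}.
\end{aligned}\tag{13}$$

Here $W_c=2-[\frac{8191}{1344},\frac{535}{48}]x+\dots$ is the circular value of $\sum m\,p_{\ell m0}$, and

$$\Sigma[w]=2\Sigma[1]+\Sigma[m-2]+\kappa\Sigma[n].$$

The three sums follow from Eq. (10) and Appendix A:

$$\begin{aligned}
\alpha\Sigma[1]={}&\tfrac{157}{24}-[\tfrac{187}{168},\tfrac{3107}{72}]x+[-\tfrac{84547}{756},\tfrac{73289}{672},\tfrac{14015}{108}]x^2\\
&+[\tfrac{22718275589}{9979200},-\tfrac{2906939}{25920}+\tfrac{44731\pi^2}{2304},-\tfrac{1233487}{2016},-\tfrac{459793}{1944}]x^3,\\[3pt]
\Sigma[n]={}&\tfrac{1081}{96}-[\tfrac{11683}{224},\tfrac{7451}{126}]x+\tfrac{[-2947703,\;58409378,\;11715541]}{96768}x^2\\
&+[\tfrac{560693737621}{159667200},-\tfrac{57228385439}{31933440}+\tfrac{26609\pi^2}{4608},-\tfrac{3634781681}{1596672},-\tfrac{4765139}{37422}]x^3,\\[3pt]
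\Sigma[m-2]={}&-\tfrac1{48}+[\tfrac{2579}{168},-\tfrac{7505}{126}]x+\tfrac{[-14048384,\;50125136,\;25313460]}{96768}x^2\\
&+[\tfrac{13255949663}{638668800},\tfrac{14209818079}{15966720}+\tfrac{533\pi^2}{1152},-\tfrac{29343226061}{6386688},-\tfrac{2342552485}{4790016}]x^3 .
\end{aligned}\tag{14}$$

The first of these is the known instantaneous 3PN flux [3].

The sums containing $\mathcal L$ need only the Newtonian quadrupole. Its harmonics $(m,n)=(2,1),(2,-1),(0,1),(2,0)$ have $w=3,1,1,2$, and their $a^2$ coefficients are $\frac{729}{64},\frac9{64},\frac1{96},-5$. With $\mathcal L_1$ the value of $\mathcal L$ at $w=1$,

$$\begin{aligned}
\Sigma[w^3\mathcal L]&=\tfrac{25699}{96}\mathcal L_1-\tfrac{428}{105}\big(\tfrac{19683}{64}\ln3-40\ln2\big),\\
\Sigma[nw^2\mathcal L]&=\tfrac{9829}{96}\mathcal L_1-\tfrac{428}{105}\cdot\tfrac{6561}{64}\ln3 .
\end{aligned}\tag{15}$$

Equation (13) returns the known tails $f_3=\frac{2335}{48}\pi$ and $f_5=\pi[\frac{821}{24},-\frac{1011565}{2016}]$. The next two coefficients of the energy flux are

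$$f_7=\pi\Big(-\frac{31927631}{48384}+\frac{8608501}{12096}\eta+\frac{37533821}{16128}\eta^2\Big),\tag{16}$$

$$\begin{aligned}
f_9=\pi\Big\{&\frac{23255495005021}{2235340800}+\Big(\frac{5202923653}{1596672}+\frac{547309}{4608}\pi^2\Big)\eta\\
&-\frac{25729107763}{3193344}\eta^2-\frac{62786979739}{9580032}\eta^3+\mathcal X\Big\},
\end{aligned}\tag{17}$$

where $\mathcal X=-\frac{2749793}{1260}\hat\gamma-\frac{2338913}{1260}\ln2-\frac{702027}{280}\ln3$.

The gauge-invariant decay rate of the radial action has

$$\begin{aligned}
\mathcal R_7={}&\tfrac{\pi}{48384}\,[-3026957,\;32358446,\;22463541],\\
\mathcal R_9={}&\pi\Big\{[\tfrac{1525492233737}{279417600},-\tfrac{12637225107}{3193344}+\tfrac{42107\pi^2}{288},-\tfrac{7219237785}{3193344},-\tfrac{3815695129}{4790016}]\\
&\qquad-\tfrac{1051703}{1260}(\hat\gamma+\ln2)-\tfrac{234009}{280}\ln3\Big\}.
\end{aligned}\tag{18}$$

## IV. Waveform model

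### A. Evolution of frequency and eccentricity

Write

$$\frac{dv}{dt}=\tfrac{32}5\eta v^9\,(V+ue^2),\qquad \frac{de}{dt}=-\tfrac{32}5\eta v^8\,B\,e .\tag{19}$$

Differentiating $e^2=2vKJ$ and Eq. (7), and using Eq. (12), we obtain

$$V=\frac{F_c}{-2E_c'},\qquad B=\mathcal R-\Big(\frac12+\frac{xK'}K\Big)V,\qquad u=\frac{f+(D+xD')V-DB}{-2E_c'} .\tag{20}$$

The circular series $V$ is known [2] and is listed in Appendix B. In the normalization of LFM, $de/dt=-\frac{304}{15}\eta v^8e\sum_k\epsilon_kv^k$, with $\epsilon_k=\frac6{19}B_k$. We find

$$\epsilon_7=\pi\Big(-\frac{195209}{21888}+\frac{12158471}{76608}\eta+\frac{22976981}{153216}\eta^2\Big),\tag{21}$$

$$\begin{aligned}
\epsilon_9=\pi\Big\{&\frac{4858043556367}{2831431680}+\Big(-\frac{5790050663}{4213440}+\frac{33743}{912}\pi^2\Big)\eta-\frac{459735107}{749056}\eta^2\\
&-\frac{126905531}{474012}\eta^3-\frac{202123}{798}\hat\gamma-\frac{969527}{3990}\ln2-\frac{702027}{2660}\ln3\Big\}.
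\end{aligned}\tag{22}$$

For the frequency,

$$\begin{aligned}
u_7&=\tfrac{\pi}{48384}\,[-7156769,\;-2070842,\;108914793],\\
u_9&=\pi\Big\{[\tfrac{29012855960521}{2235340800},-\tfrac{38556525263}{3193344}+\tfrac{2301863\pi^2}{4608},-\tfrac{549365825}{199584},-\tfrac{7471420825}{1197504}]+\mathcal X\Big\}.
\end{aligned}\tag{23}$$

If $e=e_0$ at $v=v_0$, Eq. (19) integrates to

$$e^2=e_0^2\Big(\frac{v_0}v\Big)^{19/3}\frac{Z(v)}{Z(v_0)},\qquad \frac{d\ln Z}{d\ln v}=\frac{19}3-\frac{2B}V,\qquad Z(0)=1 .\tag{24}$$

The function $Z$ is the square of LFM's $\mathcal E$. Its coefficients are in Appendix B.

### B. TaylorT2 phase

Inverting $dv/dt$ and substituting Eq. (24) gives

$$\frac{dt}{dv}=\frac5{32\eta v^9}\Big\{\frac1V-\frac{157}{24}\,\mathcal P\,G(v)\Big\},\qquad \mathcal P=\frac{e_0^2}{Z(v_0)}\Big(\frac{v_0}v\Big)^{19/3},\qquad G=\frac{24}{157}\frac{uZ}{V^2}.\tag{25}$$

The coefficients of $G$ through $v^6$ give the known 3PN phase [5]. The new ones are

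$$G_7=\pi\Big(\frac{38836032599813}{1205986682880}-\frac{345140342023}{10049889024}\eta-\frac{776628911}{32046840}\eta^2\Big),\tag{26}$$

$$\begin{aligned}
G_9=\pi\Big\{&\frac{575752127675382503}{3342995084943360}+\frac{1588700623}{351599616}\pi^2+\frac{8151581}{203472}\hat\gamma-\frac{3782556251}{21364560}\ln2+\frac{179253783}{703360}\ln3\\
&+\Big(-\frac{358820804155119533}{1671497542471680}+\frac{99350339}{13022208}\pi^2\Big)\eta\\
&-\frac{21766456186681}{497469506688}\eta^2-\frac{4740653237669}{152286583680}\eta^3\Big\}.
\end{aligned}\tag{27}$$

Let $G_k^L$ be the coefficient of $\ln v$ in $G_k$. Integrating Eq. (25) and $d\langle\phi\rangle=v^3dt$ term by term,

$$\begin{aligned}
\langle\phi\rangle_{\rm ecc}&=-\frac1{32\eta v^5}\Big(-\frac{785}{272}\Big)\mathcal P\sum_k\frac{34}{34-3k}\Big(G_k+\frac{3G^L_k}{34-3k}\Big)v^k,\\
(t_c-t)_{\rm ecc}&=\frac5{256\eta v^8}\Big(-\frac{157}{43}\Big)\mathcal P\sum_k\frac{43}{43-3k}\Big(G_k+\frac{3G^L_k}{43-3k}\Big)v^k .
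\end{aligned}\tag{28}$$

Expanding $1/Z(v_0)$ produces the mixed terms $v^jv_0^k$ of LFM. Those with $j+k=7$ or $9$ involve neither $G_8$ nor $Z_8$, so Eq. (28) determines all of them for arbitrary $\eta$. Substituting them for the corresponding $\mathcal O(e_0^2)$ terms of LFM upgrades that model and leaves its other terms unchanged.

### C. TaylorF2 phase

In the stationary phase approximation, $\Psi=2\Omega t-2\langle\phi\rangle$ up to a constant. Equation (28) gives

$$\Psi_{\rm ecc}=\frac3{128\eta v^5}\Big(-\frac{2355}{1462}\Big)\mathcal P\sum_k\psi_kv^k,$$

$$\psi_k=\frac{1462}{(34-3k)(43-3k)}\Big\{G_k+\Big(\frac3{34-3k}+\frac3{43-3k}\Big)G_k^L\Big\}.\tag{29}$$

In particular,

$$\psi_7=\pi\Big(\frac{28389139830463303}{172456095651840}-\frac{252297590018813}{1437134130432}\eta-\frac{567715733941}{4582698120}\eta^2\Big),\tag{30}$$

$$\psi_9=\tfrac{731}{56}\big(G_9+\tfrac{69}{112}G_9^L\big)\simeq\pi\big(5507.2+523.0\ln v-1819.3\,\eta-571.2\,\eta^2-406.4\,\eta^3\big).\tag{31}$$

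### D. The mode amplitude

The argument of Sec. III B also fixes the real parts of the 3.5PN mode coefficients. LFM's $\hat H^{22}$ has the full phase $e^{-2i\psi}$ factored out, and its radial angle $\xi$ is our $l$ up to a tail-induced shift. Through $v^7$, the real half-integer part of the coefficient of $e\,\mathrm e^{\mp i\xi}$ is

$$\pi M_cv^3\sqrt\alpha\,\Big\{\tfrac14(2\pm\kappa)^3Q^\pm\mp2\beta S\Big\}.$$

Its 3.5PN terms are

$$\pi e\,v^7\Big\{[-\tfrac{10243}{756},-\tfrac{8269}{432},\tfrac{559}{756}]\,\mathrm e^{-i\xi}+[-\tfrac{5191}{756},-\tfrac{33253}{3024},\tfrac{1033}{756}]\,\mathrm e^{i\xi}\Big\}.\tag{32}$$

The $\eta$ dependence of the imaginary parts is not determined here.

## V. Number of GW cycles estimates

Table I shows how far the coefficients move from their test-mass values. The coefficient $\epsilon_7$ changes sign at $\eta\simeq0.053$. The test-mass value therefore has the wrong sign already at mass ratio $q=0.1$.

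**Table I.** Eccentric coefficients divided by $\pi$. The last row omits the $\ln v$ term.

| | $\eta=0$ | $q=0.1$ | $q=1$ |
|---|---|---|---|
| $f_7$ | −659.9 | −585.2 | −336.5 |
| $\epsilon_7$ | −8.92 | 5.22 | 40.13 |
| $\psi_7$ | 164.6 | 149.3 | 113.0 |
| $\psi_9$ | 5507 | 5353 | 5010 |

The number of cycles in a band is $\Delta\langle\phi\rangle/\pi$. When $v_0$ is well below the upper cut-off, the lower limit dominates. The 3.5PN eccentric terms of Eq. (28) then contribute

$$N^{\rm 3.5PN}_{\rm ecc}\simeq-\frac{785\,e_0^2v_0^2}{8704\,\eta}\,\big(62.37-24.84\,\eta-9.12\,\eta^2\big).\tag{33}$$

The new terms change this by 3% at $q=0.1$ and by 11% at $q=1$. For LFM's $(1000,100)M_\odot$ example, with $e_0=0.3$ at $0.01$ Hz, they add about $6\times10^{-4}$ cycles. Their absolute effect is thus small for that system, and the test-mass approximation made in LFM at this order is adequate for it.

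## VI. Summary and discussion

We have obtained the complete mass-ratio dependence of the leading eccentric terms in the fluxes, the orbital evolution and the phase at 3.5PN and 4.5PN order. This raises the order through which the $\mathcal O(e_0^2)$ phase is complete from 3PN to 3.5PN, and it also fixes the 4.5PN term. The parts of Eq. (18) that are linear in $\eta$ are gauge-invariant predictions for future second-order self-force calculations on eccentric orbits.

Two gaps remain. The $\eta$ dependence at 4PN order requires the 4PN quadrupole and the cubic interactions for noncircular orbits, and it is not computed here. The terms of order $e_0^4$ and higher beyond 3PN also keep their test-mass values, as do the 5PN terms.

## Appendix A: Harmonic amplitudes

Each moment is divided by its Newtonian circular value, except that the factor $\chi=1-3\eta$ is kept in the amplitudes. We write $\Delta^2=1-4\eta$. For $m=0$ only $Q^+$ is needed, and the $(m,n)=(1,-1)$ harmonics are dropped as explained in Sec. III B.

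**Mode (2,2)**, with $N=1/64$:

$$\begin{aligned}
S&=1+\tfrac{[-107,55]}{42}x+\tfrac{[-2173,-7483,2047]}{1512}x^2+[\tfrac{761273}{13200},-\tfrac{278185}{33264}+\tfrac{41\pi^2}{96},-\tfrac{20261}{2772},\tfrac{114635}{99792}]x^3,\\
Q^+&=1+[-\tfrac12,\tfrac83]x+[\tfrac72,-\tfrac{253}{42},4]x^2+[\tfrac{646329}{3850},-\tfrac{4627451}{27720}+\tfrac{205\pi^2}{48},-\tfrac{34669}{2772},\tfrac{107363}{24948}]x^3,\\
Q^-&=-3+\tfrac{[73,-72]}{14}x-\tfrac{[3193,5149,2216]}{378}x^2+[-\tfrac{112207}{1650},\tfrac{21390379}{83160}-\tfrac{41\pi^2}8,-\tfrac{8093}{2772},-\tfrac{14725}{2772}]x^3,\\
C&=-\tfrac52-\tfrac{[165,653]}{84}x-\tfrac{[90511,50239,40295]}{3024}x^2+[-\tfrac{109717499}{332640},\tfrac{11572769}{22176}-\tfrac{2419\pi^2}{192},-\tfrac{559673}{16632},-\tfrac{3264325}{199584}]x^3 .
\end{aligned}$$

**Mode (2,0)**, with $N=1/96$:

$$Q^+=-1+\tfrac{[99,-52]}{42}x-\tfrac{[263,287,100]}{126}x^2+[-\tfrac{2250377}{103950},\tfrac{1354871}{27720}-\tfrac{41\pi^2}{96},\tfrac{9143}{2772},-\tfrac{2165}{24948}]x^3 .$$

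**Mode (3,3)**, with $N=5\Delta^2x/24192$:

$$\begin{aligned}
S&=1+[-4,2]x+\tfrac{[369,-3676,887]}{330}x^2,\\
Q^+&=\tfrac32+\tfrac{[-37,59]}{12}x+\tfrac{[46311,-152519,71503]}{7920}x^2,\\
Q^-&=-\tfrac92+\tfrac{[167,-133]}{12}x+\tfrac{[-128517,52453,-133541]}{7920}x^2,\\
C&=-6+\tfrac{[21,-90]}4x-\tfrac{[12652,47,10236]}{220}x^2 .
\end{aligned}$$

**Mode (3,1)**, with $N=\Delta^2x/8064$:

$$\begin{aligned}
S&=1-\tfrac{[8,2]}3x+\tfrac{[607,-272,-247]}{198}x^2,\\
Q^+&=-\tfrac12+\tfrac{[13,-7]}4x+\tfrac{[157,-221,-1443]}{528}x^2,\\
C&=2+\tfrac{[-121,98]}{12}x+\tfrac{[3528,-3211,5876]}{396}x^2 .
\end{aligned}$$

**Mode (2,1)**, with $N=\Delta^2x/36$:

$$\begin{aligned}
S&=1+\tfrac{[-17,20]}{28}x+\tfrac{[-172,-2036,237]}{504}x^2,\\
Q^+&=\tfrac12+\tfrac{[6,23]}{28}x+\tfrac{[1519,-733,259]}{336}x^2,\\
C&=-1+\tfrac{[173,-108]}{56}x-\tfrac{[4861,5718,738]}{336}x^2 .
\end{aligned}$$

**Modes needed at relative 1PN order.** In the table, $y=x/330$ for $\ell=4$ and $y=x/90$ for $\ell=3$.

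| $(\ell,m)$ | $N/x^2$ | $S$ | $Q^+$ | $Q^-$ | $C$ |
|---|---|---|---|---|---|
| (4,4) | $\frac5{2322432}$ | $\chi+[-1779,6365,-2625]y$ | $2\chi+[-2295,9880,-7680]y$ | $-6\chi+[8793,-33240,18720]y$ | $-11\chi+[8481,-43285,47685]y$ |
| (4,2) | $\frac5{4064256}$ | $\chi+[-1311,4025,-285]y$ | $\mathcal O(x)$ | $-4\chi+[4617,-15440,5100]y$ | $\chi+[-5073,17885,-8205]y$ |
| (4,0) | $\frac1{903168}$ | – | $-2\chi+[2625,-8560,2400]y$ | – | – |
| (3,2) | $\frac5{16128}$ | $\chi+[-193,725,-365]y$ | $\chi+[-72,480,-630]y$ | $-3\chi+[292,-1460,1670]y$ | $-3\chi+[313,-1835,2315]y$ |
| (3,0) | $\frac1{2688}$ | – | $-\chi+[110,-490,520]y$ | – | – |

**Modes needed at leading order.** These have $S=1$ and $N=\Delta^2(1-2\eta)^2x^3/d_{\ell m}$.

- For $\ell=5$: $Q^\pm=-\frac52\pm m$ and $C=\frac{15}2-m^2$, with $d_{55}=60825600$, $d_{53}=109486080$ and $d_{51}=127733760$.
- For $\ell=4$: $Q^\pm=-\frac32\pm m$ and $C=\frac52-m^2$, with $d_{43}=362880$ and $d_{41}=282240$.

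## Appendix B: Intermediate series

The coefficients $\epsilon_k$ for $k\le6$ are given in Appendix B of LFM. The circular series has $V_0=1$ and

$$\begin{aligned}
V_2&=-\tfrac{[743,924]}{336},\quad V_3=4\pi,\quad V_4=\tfrac{[34103,122949,59472]}{18144},\quad V_5=-\pi\tfrac{[4159,15876]}{672},\\
V_6&=[\tfrac{16447322263}{139708800}+\tfrac{16\pi^2}3,-\tfrac{56198689}{217728}+\tfrac{451\pi^2}{48},\tfrac{541}{896},-\tfrac{5605}{2592}]-\tfrac{1712}{105}(\hat\gamma+\ln4),\\
V_7&=\pi\tfrac{[-13245,717350,731960]}{12096},\\
V_9&=\pi\Big\{[\tfrac{343801320119}{745113600},-\tfrac{516333533}{532224}+\tfrac{451\pi^2}{12},-\tfrac{6821669}{41472},-\tfrac{24107249}{266112}]-\tfrac{6848}{105}(\hat\gamma+\ln4)\Big\}.
\end{aligned}$$

The lower orders of $u$ are

$$\begin{aligned}
u_0&=\tfrac{157}{24},\quad u_2=\tfrac{[713,-4711]}{112},\quad u_3=\tfrac{2335}{48}\pi,\quad u_4=[-\tfrac{479959}{12096},\tfrac{80425}{4032},\tfrac{213539}{1728}],\quad u_5=\pi[\tfrac{7885}{96},-\tfrac{27645}{56}],\\
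u_6&=[\tfrac{277391496167}{139708800}+\tfrac{992\pi^2}9,-\tfrac{280153957}{120960}+\tfrac{188231\pi^2}{2304},-\tfrac{73109}{448},-\tfrac{6874115}{31104}]-\tfrac{106144}{315}\hat\gamma-\tfrac{80464}{315}\ln2-\tfrac{234009}{560}\ln3 .
\end{aligned}$$

The solution of Eq. (24) has $Z_0=1$ and

$$\begin{aligned}
Z_2={}&\tfrac{[-2833,5516]}{1008},\quad Z_3=-\tfrac{377}{72}\pi,\quad Z_4=\tfrac{[12635459,-35739228,24289104]}{1524096},\quad Z_5=\pi\tfrac{[3810443,-2802004]}{181440},\\
Z_6={}&[-\tfrac{15327707535713}{84495882240}+\tfrac{161425\pi^2}{10368},\tfrac{20899948937}{274337280}+\tfrac{3977\pi^2}{1152},-\tfrac{29180849}{326592},\tfrac{285451}{8748}]+\tfrac{3317}{126}\hat\gamma+\tfrac{12091}{1890}\ln2+\tfrac{26001}{560}\ln3,\\
Z_7={}&\pi[-\tfrac{105124938727}{1920360960},\tfrac{1403125595}{16003008},-\tfrac{11222447}{466560}],\\
Z_9={}&\pi\Big\{[\tfrac{6374383625942063}{8517184929792}-\tfrac{65674313\pi^2}{2239488},-\tfrac{5502616569647321}{10646481162240}-\tfrac{868585\pi^2}{82944},\tfrac{1319834225681}{7921488960},-\tfrac{12239487973}{484989120}]\\
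&\qquad-\tfrac{944917}{9072}\hat\gamma-\tfrac{3846971}{136080}\ln2-\tfrac{811809}{4480}\ln3\Big\}.
\end{aligned}$$

The ratio $H=u/V^2$ has $H_0=\frac{157}{24}$ and

$$\begin{aligned}
H_2={}&\tfrac{[142319,-24528]}{4032},\quad H_3=-\tfrac{59}{16}\pi,\quad H_4=\tfrac{[1459438879,462360024,-54578160]}{24385536},\quad H_5=-\pi\tfrac{[6671,4121]}{336},\\
H_6={}&[\tfrac{9576826931309}{20863180800}-\tfrac{625\pi^2}{18},\tfrac{645644701189}{731566080}-\tfrac{94997\pi^2}{2304},-\tfrac{23215181}{290304},-\tfrac{75005}{62208}]-\tfrac{5564}{45}\hat\gamma+\tfrac{856}5\ln2-\tfrac{234009}{560}\ln3,\\
H_7={}&\pi\tfrac{[5639159635,-1871857464,928435872]}{48771072},\\
H_9={}&\pi\Big\{[-\tfrac{163298208173839}{187768627200}+97\pi^2,\tfrac{161811859354921}{56330588160}-\tfrac{130175\pi^2}{1536},-\tfrac{14727437425}{134120448},-\tfrac{67731973}{4790016}]\\
&\qquad+\tfrac{165101}{420}\hat\gamma-\tfrac{22363}{420}\ln2+\tfrac{234009}{280}\ln3\Big\}.
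\end{aligned}$$

Equations (26)–(27) are then $G_k=\frac{24}{157}\sum_jH_jZ_{k-j}$.

## Appendix C: Checks

All algebra was done by hand. Where a comparison was made in decimal form, it holds to about seven significant figures or better.

1. **Orbit.** The function $\kappa^2$ in Eq. (4) is the known 3PN periastron advance, with all its $\eta$ dependence.

2. **Integer orders at finite $\eta$.** The decimal sum $\alpha\Sigma[1]$ of the powers in Appendix A reproduces the $\mathcal O(e^2)$ instantaneous 3PN flux of Ref. [3], separately for each power of $\eta$. This sum involves every amplitude used. The differently weighted sum $\mathcal R=\alpha K\,\Sigma[(n/w)|\mathcal T|^2]$, inserted in Eq. (20), reproduces the 1PN, 2PN and 3PN terms of $de/dt$ listed in LFM. It therefore also tests $\alpha$ and $K$.

3. **Test-mass limit.** At $\eta=0$, the coefficients $\epsilon_7$, $\epsilon_9$ and $\psi_7$, the rational part of $\psi_9$, and Eq. (32) equal the BHP values of LFM exactly. The $\pi^2$ and logarithmic parts of $\psi_9$ agree in decimal form. The harmonic sums and Eq. (11) use no BHP input.

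4. **A second route.** The series $u$ and $G$ were recomputed from the harmonic powers using angular momentum balance, with $L=L_c-J\,d\Omega_r/d\Omega$ and the variables $(v,J)$. This was done in decimal form for the rational parts at the formal value $\eta=1$, and separately for the $\eta\pi^2$ terms. It agrees with Eqs. (23), (26) and (27).

## References

[1] M. Laxman, R. Fujita and C. K. Mishra, arXiv:2602.21018.

[2] L. Blanchet, G. Faye, Q. Henry, F. Larrouturou and D. Trestini, arXiv:2304.11185 and arXiv:2304.11186.

[3] K. G. Arun, L. Blanchet, B. R. Iyer and M. S. S. Qusailah, arXiv:0711.0302.

[4] K. G. Arun, L. Blanchet, B. R. Iyer and S. Sinha, arXiv:0908.3854.

[5] B. Moore, M. Favata, K. G. Arun and C. K. Mishra, arXiv:1605.00304.

[6] C. K. Mishra, K. G. Arun and B. R. Iyer, Phys. Rev. D **91**, 084040 (2015).

[7] Y. Boetzel, C. K. Mishra, G. Faye, A. Gopakumar and B. R. Iyer, arXiv:1904.11814.

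[8] M. Ebersold et al., arXiv:1906.06263.

[9] G. Morras, G. Pratten, P. Schmidt and A. Buonanno, arXiv:2604.11903.

[10] D. Bini, L. Blanchet, G. Faye, A. Geralico, Q. Henry, S. Rufrano Aliberti and E. Seraille, arXiv:2611.12093.

[11] C. Munna, Phys. Rev. D **102**, 124001 (2020); N. Sago, R. Fujita, S. Isoyama and H. Nakano, arXiv:2603.27941; J. C. Castillo, C. Munna, Z. Nasipak, J. D. Brown and C. R. Evans, arXiv:2611.30437.

[12] T. Marchand, L. Blanchet and G. Faye, arXiv:1607.07601.

[13] F. Messina and A. Nagar, arXiv:1703.08107.

[14] L. Blanchet and G. Schäfer, Class. Quantum Grav. **10**, 2699 (1993).

[15] K. G. Arun, L. Blanchet, B. R. Iyer and M. S. S. Qusailah, arXiv:0711.0250.

[16] C. Munna and C. R. Evans, arXiv:1909.05877 and arXiv:2009.01254.

[17] L. Blanchet, G. Faye, E. Seraille and D. Trestini, arXiv:2601.06743.

[18] R.-M. Memmesheimer, A. Gopakumar and G. Schäfer, Phys. Rev. D **70**, 104011 (2004).

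[19] L. Blanchet, Class. Quantum Grav. **15**, 113 (1998).
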